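\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\SL}{SL}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title[Pro-$p$ groups with dense torsion]{The inverse Galois problem for pro-$p$ groups with dense torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be a prime, and let $G$ be a countably based pro-$p$ group. The method of Scholz and Reichardt realizes $G$ as a Galois group over $\QQ$ when $p$ is odd and $G$ has finite exponent, a hypothesis that excludes every infinite finitely generated group. We prove, for all $p$ including $p=2$, that $G$ is a Galois group over every number field as soon as its elements of finite order are dense. This applies to the pro-$p$ completion of any finitely generated torsion group, such as the Grigorchuk group. We also realize the Nottingham group in odd characteristic.
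\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime, and let $G$ be a pro-$p$ group that is countably based, that is, an inverse limit of a sequence of finite $p$-groups. The inverse Galois problem for $G$ asks for a Galois extension $L/\QQ$ with $\Gal(L/\QQ)\cong G$. When $G$ is infinite there need not be one. A number field of degree $d$ has at most $d$ independent $\ZZ_p$-extensions, so $\ZZ_p^2$ is not a Galois group over $\QQ$. Neither is $\ZZ_p[\zeta_p]^3\rtimes\langle\zeta_p\rangle$, although it is generated by elements of order $p$.

In \cite{Scholz} and \cite{Reichardt}, Scholz and Reichardt solved the problem for finite $G$ and odd $p$ by climbing a central series of $G$. Their construction never revisits a step, and so it also realizes every $G$ of finite exponent when $p$ is odd \cite[\S 2.1]{Serre}. Neukirch \cite{Neukirch} extended this to prosolvable groups of finite odd exponent. For $p=2$ the construction is obstructed by quadratic reciprocity. Shafarevich \cite{Shafarevich} overcame the obstruction for finite groups by a shrinking procedure that alters the earlier steps; see \cite[\S 9.6]{NSW} and \cite{Schmid}.

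By Zelmanov's theorem \cite{Zelmanov}, a finitely generated pro-$p$ group of finite exponent is finite. Thus none of these results reaches an infinite finitely generated group. Many such groups are nevertheless rich in elements of finite order, for instance the completions of the torsion groups of Golod \cite{Golod}, Grigorchuk \cite{Grigorchuk}, and Gupta and Sidki \cite{GS}. This raises the following question.

\begin{question}\label{q:main}
Is every countably based pro-$p$ group whose torsion elements are dense a Galois group over $\QQ$?
\end{question}

Particular infinite groups have been realized by other means. Odoni \cite{Odoni} obtained the automorphism group of the infinite binary rooted tree from the iterates of $x^2-x+1$, and Ramakrishna \cite{Ramakrishna} constructed $p$-adic representations with large image by allowing new primes to ramify at each level. These methods depend on the specific shape of the group.

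We answer Question~\ref{q:main} affirmatively for every $p$.

\begin{theorem}\label{thm:main}
Let $p$ be a prime, and let $G$ be a countably based pro-$p$ group whose torsion elements are dense. Then $G$ is a Galois group over every number field. In particular, this holds for the pro-$p$ completion of every finitely generated torsion group.
\end{theorem}

The criterion behind this result, Theorem~\ref{thm:criterion}, requires less than density. It covers the following groups as well.

\begin{theorem}\label{thm:examples}
Let $\FF$ be a finite field of characteristic $p$. Each of the following is a Galois group over every number field:
\begin{enumerate}
\item the Nottingham group $t+t^2\FF[[t]]$ under substitution, if $p$ is odd;
\item the kernel of $\SL_m(\FF[[t]])\to\SL_m(\FF)$, for every $m\geq 2$.
\end{enumerate}
\end{theorem}

We build the extension one layer at a time. Each layer brings in new ramified primes, whose behavior in all later layers is fixed in advance by torsion elements of $G$. For odd $p$, Theorem~\ref{thm:main} needs only a mild change in the classical argument, while the Nottingham group needs a version of Neukirch's pigeonhole argument \cite{Neukirch} with restricted inertia. The main work is at $p=2$. To a suitable extension with finite Galois group $\Gamma$ we attach a linear form on $H^3(\Gamma,\FF_2)$. We show that if this form is zero, then the next layer exists and can be chosen so that its form is again zero. No earlier layer has to be changed. The form is a variant of the arithmetic Chern--Simons invariant of Kim \cite{Kim,CKKPY}. The principle that a class of degree three governs lifting problems also appears in the work of Sawin and Wood on $3$-manifolds \cite{SW}.

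To our knowledge, neither the completed Grigorchuk group nor the Nottingham group was previously known to occur over $\QQ$. Our infinite extensions are tame, but they ramify at infinitely many primes. They therefore do not address Boston's questions \cite{Boston} on just-infinite quotients of finitely ramified Galois groups.

Section~\ref{sec:prelim} recalls the duality theorems, constructs the linear form, and proves a lemma on group cohomology. Section~\ref{sec:criterion} states the general criterion and reduces all of our theorems to one lifting statement, Proposition~\ref{prop:lift}. That statement is established for $p=2$ in Section~\ref{sec:even} and for odd $p$ in Section~\ref{sec:odd}.

\section{Ramification and Cohomology}\label{sec:prelim}

Write $\cG=\Gal(\overline{\QQ}/\QQ)$, and $\cG_F=\Gal(\overline{\QQ}/F)$ for a number field $F$. For each place $v$ of $\QQ$, fix a decomposition group $\cG_v$ with inertia group $I_v$. We put $I_\infty=\cG_\infty$, so that ``unramified at $\infty$'' means totally real. Homomorphisms are continuous, and cochains are continuous, inhomogeneous and normalized. Coefficients that are not displayed are $\FF_2$. We view the local invariant on $H^2(\cG_v,\mu_p)$ as a map $\inv_v$ to $\FF_p$.

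Let $A$ be a finite $\FF_p[\cG]$-module, and set $A^\vee=\Hom(A,\mu_p)$. For a finite set $\Sigma$ of places, let $H^1_\Sigma(A)\subseteq H^1(\cG,A)$ be the finite group of classes unramified outside $\Sigma$. We use the following standard facts; see \cite[\S 7.2, (8.1.17), (8.6.7), (8.6.10)]{NSW}.

\begin{itemize}
\item[(F1)] A class in $H^2(\cG,\mu_p)$ is determined by its local invariants, and these sum to zero.
\item[(F2)] The restriction $H^3(\cG)\to H^3(\cG_\infty)$ is an isomorphism.
\item[(F3)] The groups of everywhere locally trivial classes in $H^2(\cG,A)$ and in $H^1(\cG,A^\vee)$ are dual to each other.
\item[(F4)] Suppose $\Sigma$ contains $p$, $\infty$, and the primes at which $A$ is ramified. Then $\sum_{v\in\Sigma}\inv_v(\,\cdot\cup\cdot\,)$ is a perfect pairing between $\bigoplus_{v\in\Sigma}H^1(\cG_v,A)$ and $\bigoplus_{v\in\Sigma}H^1(\cG_v,A^\vee)$, under which the images of $H^1_\Sigma(A)$ and $H^1_\Sigma(A^\vee)$ are exact annihilators. At each $v\notin\Sigma$, the unramified subgroups are exact annihilators.
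\end{itemize}

In particular, if $\ell$ is an odd prime and $\chi,\nu\in H^1(\cG_\ell)$ with $\nu$ unramified, then
\begin{equation}\label{eq:tame}
\inv_\ell(\chi\cup\nu)=
\begin{cases}\nu(\Frob_\ell)&\text{if $\chi$ is ramified,}\\ 0&\text{otherwise.}\end{cases}
\end{equation}

\begin{lemma}\label{lem:PT}
Let $\Sigma$ be as in \textup{(F4)}, let $R$ be a finite set of primes outside $\Sigma$, and let $y_v\in H^1(\cG_v,A)$ for $v\in\Sigma\cup R$. Suppose that
\[ \sum_{v\in\Sigma\cup R}\inv_v(y_v\cup h)=0\quad\text{for all } h\in H^1_\Sigma(A^\vee). \]
Then some class in $H^1_{\Sigma\cup R}(A)$ restricts to $y_v$ at each $v\in\Sigma$, and differs from $y_v$ by an unramified class at each $v\in R$.
\end{lemma}

\begin{proof}
Let $U\subseteq\bigoplus_{v\in\Sigma\cup R}H^1(\cG_v,A)$ be generated by the image of $H^1_{\Sigma\cup R}(A)$ and the unramified subgroups at the primes of $R$. By (F4), the annihilator of $U$ is the image of $H^1_\Sigma(A^\vee)$. Hence $(y_v)\in U$.
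\end{proof}

\begin{lemma}\label{lem:char}
Let $p\mid n$, and let $\ell\equiv 1\pmod n$ be prime. Then every nonzero character $\cG_\ell\to\ZZ/p$ is the reduction of a surjection $\cG_\ell\to\ZZ/n$.
\end{lemma}

\begin{proof}
The largest abelian quotient of $\cG_\ell$ of exponent $n$ is $(\ZZ/n)^2$. So the character lifts to the $p$-primary part of $\ZZ/n$, and any lift is onto that part. Choose arbitrary surjections onto the other primary parts.
\end{proof}

A \emph{frame} is a finite set $T$ of primes together with surjections $\theta_q:\cG_q\to\ZZ/n_q$ for $q\in T$, where $4\mid n_q$. A homomorphism $\rho$ from $\cG$ to a finite group is \emph{adapted} to the frame if it is unramified at all places outside $T$, and if $\rho|_{\cG_q}$ factors through $\theta_q \bmod n_q/4$ for each $q\in T$.

A frame determines a quotient $C_v$ of each $\cG_v$. For $v\notin T$ we take $C_v=\cG_v/I_v$, and for $q\in T$ we take $C_q=\ZZ/(n_q/2)$, via $\theta_q$. A cochain on $\cG_v$ is \emph{standard} if it is inflated from $C_v$. Sums and cup products of standard cochains are standard.

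\begin{lemma}\label{lem:inv}
Let $\rho:\cG\to\Gamma$ be adapted to a frame. For each $3$-cocycle $\omega$ on $\Gamma$, there are a $2$-cochain $b$ on $\cG$ and standard $2$-cochains $b_v$ on the groups $\cG_v$ with $db=\rho^*\omega$ and $db_v=\rho^*\omega|_{\cG_v}$. The sum
\begin{equation}\label{eq:t}
t_\rho(\omega):=\sum_v\inv_v\big(b|_{\cG_v}-b_v\big)
\end{equation}
is finite, and it defines a linear form $t_\rho:H^3(\Gamma)\to\FF_2$ that depends only on $\rho$ and the frame. Moreover:
\begin{enumerate}
\item the term at $v$ is $0$ if $b|_{\cG_v}$ is standard, and it is $\inv_v(b|_{\cG_v})$ if the cochain $\rho^*\omega|_{\cG_v}$ is zero;
\item $t_{f\circ\rho}=t_\rho\circ f^*$ for every homomorphism $f$ from $\Gamma$ to a finite group;
\item adding to the frame a prime $\ell$ with $\rho(\cG_\ell)=1$ does not change $t_\rho$;
\item the map $\rho^*:H^2(\Gamma)\to H^2(\cG)$ is zero.
\end{enumerate}
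\end{lemma}

\begin{proof}
\textbf{Step 1}. For any $k\geq1$, the group $H^2(\ZZ/k)$ is generated by the class of the extension $\ZZ/2k\to\ZZ/k$, and $H^3(\ZZ/k)=H^1(\ZZ/k)\cup H^2(\ZZ/k)$. So inflation from $\ZZ/k$ to $\ZZ/2k$ is zero in degrees $2$ and $3$. Taking $k=n_q/4$, we see that $b_q$ exists for $q\in T$. Taking $k=n_q/2$, we see that every standard $2$-cocycle on $\cG_q$ is a coboundary. Both statements also hold at $v\notin T$, where $C_v$ is $\widehat{\ZZ}$ or trivial. Statement~(4) now follows from (F1).

\textbf{Step 2}. Since $\rho(\cG_\infty)=1$, the cochain $b$ exists by (F2). By Step~1, the term at $v$ in \eqref{eq:t} is independent of the choice of $b_v$. Choosing $b_v=b|_{\cG_v}$ or $b_v=0$ gives~(1). As $b$ is inflated from a finite quotient of $\cG$, it is standard at almost all $v$, so the sum is finite. The sum is independent of $b$ by (F1), and hence it is additive in $\omega$. If $\omega=d\eta$, we may take $b=\rho^*\eta$, which is standard everywhere; thus $t_\rho(\omega)=0$.

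Statement~(2) holds because the same cochains compute both sides. In~(3), the term at $\ell$ is $\inv_\ell(b|_{\cG_\ell})$ for both frames.
\end{proof}

\begin{lemma}\label{lem:prim}
Let $E$ be a finite group with a central element $z$ of order $2$, let $\Gamma=E/\langle z\rangle$, and let $c\in H^2(\Gamma)$ be the class of the extension. Define $m:E\times\FF_2\to E$ by $m(e,i)=ez^i$, and let $x\in H^1(E\times\FF_2)$ be the second projection. For $\omega\in H^3(E)$, use the K\"unneth formula to write
\begin{equation}\label{eq:kunneth}
m^*\omega=\omega+x\cup\omega_2+x^2\cup\omega_1+x^3\cup\omega_0,\qquad \omega_i\in H^i(E).
\end{equation}
Let $P$ be the space of all $\omega$ with $\omega_0=\omega_1=\omega_2=0$, and let $J\subseteq P$ be the image of inflation from $H^3(\Gamma)$. Then $\dim P/J\leq 1$, and $P=J$ unless $c\neq 0$ and $c^2=0$.
\end{lemma}

\begin{proof}
The Hochschild--Serre spectral sequence of $E\to\Gamma$ has second page $H^i(\Gamma)\otimes x^j$, with $d_2x=c$ and $d_2x^2=0$. No nonzero differential enters the positions $(0,3)$, $(1,2)$ and $(2,1)$. So the limit terms there are subspaces of the terms of the second page. The last step of the filtration on $H^3(E)$ is $J$.

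The map $m$ is a morphism from the split extension $E\times\FF_2\to E$ to the extension $E\to\Gamma$. On second pages it induces the inflation $H^i(\Gamma)\otimes x^j\to H^i(E)\otimes x^j$. The spectral sequence of the split extension degenerates to the K\"unneth decomposition.

Now let $\omega\in P\setminus J$, with leading term $h\otimes x^{3-i}\neq0$, where $i\leq2$. Then $h$ inflates to $\omega_i=0$. Inflation is injective for $i\leq 1$, and its kernel for $i=2$ is spanned by $c$. Hence $i=2$ and $h=c\neq0$, which shows that $\dim P/J\leq1$. Finally, $c^2=d_2(c\otimes x)=0$.
\end{proof}

\section{Sufficient conditions for a profinite group to be a Galois group}\label{sec:criterion}

Both theorems of the introduction are special cases of the next one.

\begin{theorem}\label{thm:criterion}
Let $G$ be a profinite group with open normal subgroups $G=N_0\supseteq N_1\supseteq\cdots$ of trivial intersection. Suppose that for each $i\geq 0$,
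\begin{enumerate}
\item $N_i/N_{i+1}$ is generated by images of torsion elements of $N_i$, and
\item $N_i/N_{i+1}$ is either central in $G/N_{i+1}$ or abelian of odd order.
\end{enumerate}
Let $S$ be a finite set of places of $\QQ$. Then there is a totally real, tamely ramified Galois extension $L/\QQ$, unramified at $S$, with
\[ \Gal(L/\QQ)\cong G, \]
such that every ramified prime has finite cyclic decomposition group.
\end{theorem}

For example, the theorem applies to every countably based prosupersolvable group with dense torsion. We do not treat noncentral chief factors of even order.

Fix $G$ and $S$, and assume without loss that $2,\infty\in S$. Let $N$ be an open normal subgroup of $G$. A surjection $\rho:\cG\to G/N$, equipped with a frame $T$, is \emph{admissible} if
\begin{itemize}
\item $T\cap S=\varnothing$, and $\rho$ is unramified outside $T$; and
\item for each $q\in T$ we have $q\equiv1\pmod{n_q}$, and there is some $g_q\in G$ with $g_q^{n_q/4}=1$ such that
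\begin{equation}\label{eq:mark}
\rho(\sigma)=g_q^{\theta_q(\sigma)}N\quad\text{for all }\sigma\in\cG_q.
\end{equation}
\end{itemize}
Such a $\rho$ is adapted to its frame, so $t_\rho$ is defined.

Let $N'\subseteq N$ be a second open normal subgroup. An \emph{admissible lift} of $\rho$ is an admissible $\rho':\cG\to G/N'$ that reduces to $\rho$, and whose frame is obtained from that of $\rho$ by adding primes $\ell$ with $\rho(\cG_\ell)=1$. By parts (2) and (3) of Lemma~\ref{lem:inv}, any such lift satisfies
\begin{equation}\label{eq:infl}
t_{\rho'}(\inf\omega)=t_\rho(\omega)\quad\text{for all }\omega\in H^3(G/N).
\end{equation}

Lifts always exist locally. By a \emph{system of local lifts} we mean homomorphisms $\varphi_v:\cG_v\to G/N'$ lifting $\rho|_{\cG_v}$, such that $\varphi_v$ is unramified for $v\notin T$, and $\varphi_q(\sigma)=g_q^{\theta_q(\sigma)}N'$ for $q\in T$. Each $\varphi_v$ factors through $C_v$.

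\begin{proposition}\label{prop:lift}
Let $N'\subseteq N$ be open normal subgroups of $G$ such that $N/N'$ is generated by images of torsion elements of $N$. Suppose that $N/N'$ either has order $p=2$ or is an elementary abelian $p$-group with $p$ odd. Then every admissible $\rho:\cG\to G/N$ with $t_\rho=0$ has an admissible lift $\rho':\cG\to G/N'$ with $t_{\rho'}=0$.
\end{proposition}

We first deduce the theorems from Proposition~\ref{prop:lift}.

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
We refine the chain so that Proposition~\ref{prop:lift} applies to each layer $A=N_i/N_{i+1}$. If $A$ is abelian of odd order, filter it by subgroups $kA$, with $k\in\ZZ$, having elementary abelian quotients. If $A$ is central, filter it with quotients of prime order by adjoining powers of the given generators one at a time. In both cases the new subgroups are normal in $G$, and condition~(1) persists because powers of torsion elements are torsion.

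Start with the trivial map $\rho_0:\cG\to G/N_0$ and the empty frame. The proposition yields admissible maps $\rho_i:\cG\to G/N_i$, each an admissible lift of the one before. Their limit is a surjection $\rho:\cG\to G$, unramified at every place that belongs to none of the frames. If $q$ belongs to one of the frames, then $\rho|_{\cG_q}$ factors through $\theta_q$. Its image is therefore cyclic of order dividing $q-1$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:examples}]
Given a number field $K$, let $S$ contain the primes that ramify in $K$. For $L$ as in Theorem~\ref{thm:criterion}, Minkowski's theorem gives $L\cap K=\QQ$, so that $\Gal(LK/K)\cong G$. It remains to exhibit a suitable chain in each case.

\textbf{Case 1: dense torsion}. A countably based pro-$p$ group has a chain of open normal subgroups with trivial intersection and central layers. Each coset of $N_{i+1}$ is open, and hence contains a torsion element.

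\textbf{Case 2: the Nottingham group}. Let $G_k=t+t^{k+1}\FF[[t]]$. Recall that the commutator of $t+at^{k+1}+\cdots$ and $t+bt^{j+1}+\cdots$ has the form $t\pm(k-j)ab\,t^{k+j+1}+\cdots$; see \cite{Camina}. We use the chain of those $G_k$ with $p\nmid k$. For such $k$ and any $a\in\FF$, the series
\[ u_{k,a}:=t(1-kat^k)^{-1/k}=t+at^{k+1}+\cdots \]
has order dividing $p$, since it sends $t^{-k}$ to $t^{-k}-ka$. These elements fill out $G_k/G_{k+1}$, which handles the layers with $p\nmid k+1$.

If $p\mid k+1$, the layer is $G_k/G_{k+2}$, which is abelian because $k\geq2$. Since $p\nmid k-1$, the commutators of the $u_{k,a}$ with $t+t^2$ fill out $G_{k+1}/G_{k+2}$. Each of them is a product of two torsion elements of $G_k$.

\textbf{Case 3: the congruence kernel}. The quotient of the $k$-th congruence subgroup by the next is central, and it is isomorphic to the additive group of trace zero matrices over $\FF$. In terms of matrix units, this group is generated by the matrices $aE_{ij}$ and $a(E_{ii}-E_{ij}+E_{ji}-E_{jj})$, for $i\neq j$ and $a\in\FF$. Each such matrix $X$ has $X^2=0$, so $1+t^kX$ has determinant $1$ and order dividing $p$.
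\end{proof}

\section{Proof of the Lifting Statement for $p=2$}\label{sec:even}

Throughout this section, $n\geq8$ is a power of $2$. Let $\varepsilon\in H^1(\cG)$ be the character of $\QQ(\sqrt{-1})$, and for a prime $\ell$, let $\chi_\ell$ be that of $\QQ(\sqrt\ell)$. For a finite Galois extension $L/\QQ$ unramified at $2$, and a finite set of places $\Sigma\supseteq\{2,\infty\}$, put
\[ M(L,\Sigma):=L\big(\mu_n,\ \sqrt r : r\in\Sigma\text{ prime}\big). \]
We have $L\cap\QQ(\mu_n)=\QQ$, and each new square root of a rational number contributes a direct factor of order $2$ to the Galois group. Thus
\begin{equation}\label{eq:product}
\Gal\big(M(L,\Sigma)/\QQ\big)=\Gal(L/\QQ)\times B,
\end{equation}
where $\varepsilon$ is a nonzero character of the factor $B$. If a prime $\ell\notin\Sigma$ splits completely in $M(L,\Sigma)$, then $\ell\equiv1\pmod 8$, and quadratic reciprocity gives
\begin{equation}\label{eq:QR}
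\chi_\ell|_{\cG_v}=0\quad\text{for all }v\in\Sigma.
\end{equation}

The following lemma shows that a single such prime can be given arbitrary invariants relative to $L$.

\begin{lemma}\label{lem:newprime}
Let $\rho:\cG\to E$ be a surjection onto a finite group, cutting out a field $L$ and adapted to a frame $T$ with $2\notin T$. Let $\Sigma\supseteq T\cup\{2,\infty\}$ be finite. Let $\alpha$ and $\beta$ be linear forms on $H^2(E)$ and $H^1(E)$, and let $\gamma\in\FF_2$.

Then there are a prime $\ell\notin\Sigma$ splitting completely in $M(L,\Sigma)$, and a surjection $\theta_\ell:\cG_\ell\to\ZZ/n$ reducing to $\chi_\ell|_{\cG_\ell}$, with the following property. For the frame $T\cup\{\ell\}$, the map $\psi=(\rho,\chi_\ell):\cG\to E\times\FF_2$ satisfies
\[ t_\psi(x\cup h)=\alpha(h),\qquad t_\psi(x^2\cup a)=\beta(a),\qquad t_\psi(x^3)=\gamma \]
for all $h\in H^2(E)$ and $a\in H^1(E)$, where $x$ is the second projection.
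\end{lemma}

\begin{proof}
We regard cochains on $E$ as cochains on $\cG$. Let $h_1,\dots,h_k$ be cocycles representing a basis of $H^2(E)$. By Lemma~\ref{lem:inv}(4), there are $1$-cochains $u_i$ on $\cG$ with $du_i=h_i$. Enlarge $\Sigma$ so that they are inflated from a finite quotient unramified outside $\Sigma$, and put $M=M(L,\Sigma)$.

Let $a_1,\dots,a_r$ be a basis of $H^1(E)$. Then $a_j$ cuts out $\QQ(\sqrt{d_j})$, where $d_j$ is the product of the primes at which $a_j$ ramifies. Define $w_j:\cG\to\{0,1\}=\FF_2$ by
\[ \sigma\big(d_j^{1/4}\big)=\big(\sqrt{-1}\big)^{a_j(\sigma)+2w_j(\sigma)}d_j^{1/4}, \]
reading $a_j(\sigma)$ as $0$ or $1$. Applying this to a product $\sigma\tau$ shows that
\[ dw_j=a_j\cup a_j+\varepsilon\cup a_j. \]

\textbf{Step 1}. Let $f$ be a linear combination of the $u_i$ and $w_j$. The cocycle $df$ is inflated from $\Gal(M/\QQ)$, so
\[ f(\sigma\tau)=f(\sigma)+f(\tau)=f(\tau\sigma)\quad\text{for }\sigma\in\cG,\ \tau\in\cG_M. \]
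Thus $f|_{\cG_M}$ is a character, invariant under conjugation by $\cG$. Suppose that it is zero. Then $f$ is itself inflated from $\Gal(M/\QQ)=E\times B$, and so the class of $df$ in $H^2(E\times B)$ vanishes. Its K\"unneth component in $H^1(B)\otimes H^1(E)$ shows that no $w_j$ occurs in $f$. Its component in $H^2(E)$ then shows that no $u_i$ occurs.

So the $u_i$ and $w_j$ are linearly independent characters of $\cG_M$. By the Chebotarev density theorem, there is a prime $\ell\notin\Sigma$, splitting completely in $M$, with
\begin{equation}\label{eq:cheb}
u_i(\Frob_\ell)=\alpha(h_i)\quad\text{and}\quad w_j(\Frob_\ell)=\beta(a_j)
\end{equation}
for all $i$ and $j$. Write $\chi=\chi_\ell$, and choose $\theta_\ell$ by Lemma~\ref{lem:char}. By \eqref{eq:QR}, and because $\rho(\cG_\ell)=1$, the map $\psi$ is adapted to the enlarged frame.

\textbf{Step 2}. To compute $t_\psi(x\cup h_i)$, take $b=\chi\cup u_i$ in \eqref{eq:t}. This cochain is zero at each $v\in\Sigma$ and standard at each $v\notin\Sigma\cup\{\ell\}$. On $\cG_\ell$ the cochain $h_i$ is zero, and $u_i$ is an unramified character. By Lemma~\ref{lem:inv}(1) and equations \eqref{eq:tame} and \eqref{eq:cheb},
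\[ t_\psi(x\cup h_i)=\inv_\ell(\chi\cup u_i)=\alpha(h_i). \]

\textbf{Step 3}. Let $\widetilde\chi:\cG\to\ZZ/4$ be a character of conductor $\ell$ lifting $\chi$. Let $y$ be its second binary digit, so that $dy=\chi\cup\chi$. To compute $t_\psi(x^2\cup a_j)$, take $b=y\cup a_j$. This cochain is zero at $\ell$ and at $\infty$, and standard at all other places outside $T$.

At $q\in T$ we have $\chi=0$, so $y$ is an unramified character of $\cG_q$. The integer $q$ is a square modulo $\ell$, and $y(\Frob_q)=0$ exactly when it is a fourth power. By \eqref{eq:tame},
\[ t_\psi(x^2\cup a_j)=\sum_{q\mid d_j}y(\Frob_q). \]
This sum is zero exactly when $d_j$ is a fourth power modulo $\ell$. Hence it equals $w_j(\Frob_\ell)=\beta(a_j)$.

\textbf{Step 4}. To compute $t_\psi(x^3)$, take $b=\chi\cup y$. As in Step~2, only the term at $\ell$ can be nonzero. There we may take $b_\ell=\chi\cup y_\ell$, where $y_\ell$ is the second binary digit of $\theta_\ell$; this is standard because $4\mid n/2$. Thus
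\[ t_\psi(x^3)=\inv_\ell\big(\chi\cup(y-y_\ell)\big). \]
Let $\nu:\cG_\ell\to\ZZ/n$ be the unramified character with $\nu(\Frob_\ell)=1$. Then $\theta_\ell+2\nu$ is another surjection reducing to $\chi$. Using it in place of $\theta_\ell$ adds $\nu\bmod 2$ to $y_\ell$, and so changes $t_\psi(x^3)$, by \eqref{eq:tame}. One of the two choices gives the value $\gamma$, and Steps 2 and 3 are valid for both.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lift} for $p=2$]
Put $\Gamma=G/N$ and $E=G/N'$, and let $L$ be the field cut out by $\rho$. Let $z$ generate $N/N'$, and choose a torsion element $g\in N$ mapping to $z$. After passing to an odd power, we may assume that the order of $g$ is a power of $2$. Let $n$ be four times that order.

Choose a function $s:E\to\FF_2$ with $s(1)=0$ and $s(ez)=s(e)+1$. Then $ds$ is inflated from a $2$-cocycle $c$ on $\Gamma$, which represents the extension $E\to\Gamma$.

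\textbf{Step 1: an admissible lift}. By Lemma~\ref{lem:inv}(4), $\rho$ lifts to a homomorphism $\rho_1:\cG\to E$. Let $\Sigma\supseteq S\cup T$ be a finite set outside which $\rho_1$ is unramified. Choose a system of local lifts with $\varphi_v=\rho_1|_{\cG_v}$ for $v\notin\Sigma$. Then $e_v:=s\circ\rho_1-s\circ\varphi_v$ is a character of $\cG_v$, and it is zero for $v\notin\Sigma$. Define
\[ \lambda(a):=\sum_{v\in\Sigma}\inv_v(e_v\cup a)\quad\text{for }a\in H^1_\Sigma(\FF_2). \]
Twisting $\varphi_2$ by the unramified quadratic character changes $\lambda(\chi_2)$, since the Hilbert symbol $(5,2)_2$ is $-1$. So we may assume that $\lambda(\chi_2)=0$.

Let $a\in H^1(\Gamma)$. For the cocycle $c\cup a$, we may take $b=\rho_1^*(s\cup a)$ and $b_v=\varphi_v^*(s\cup a)$ in \eqref{eq:t}. This gives
\begin{equation}\label{eq:obs1}
\lambda(\rho^*a)=t_\rho(c\cup a)=0.
\end{equation}

Next, let $\widetilde c$ and $\widetilde s$ be the lifts of $c$ and $s$ with values in $\{0,1\}\subseteq\ZZ$. Then $w:=\frac12d\widetilde c$ is an integral $3$-cocycle on $\Gamma$, and $\xi:=\frac12(\widetilde c-d\widetilde s)$ is an integral cochain on $E$ with $d\xi=w$. Reduce both modulo $2$, and take $b=\rho_1^*\xi$ and $b_v=\varphi_v^*\xi$. On $\cG_v$ we have
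\[ b-b_v\equiv\tfrac12\,d\big(\widetilde s\circ\rho_1-\widetilde s\circ\varphi_v\big)\pmod 2. \]
This represents the Bockstein of $e_v$, which is $e_v\cup e_v$. The identity $(u,u)=(u,-1)$ for Hilbert symbols says that $e_v\cup e_v=e_v\cup\varepsilon$ in $H^2(\cG_v)$. Therefore
\begin{equation}\label{eq:obs2}
\lambda(\varepsilon)=t_\rho(w)=0.
\end{equation}

The quadratic characters of $\Gal(L(\mu_n)/\QQ)=\Gamma\times(\ZZ/n)^\times$ are spanned by $H^1(\Gamma)$, $\varepsilon$ and $\chi_2$. By \eqref{eq:obs1} and \eqref{eq:obs2}, the form $\lambda$ vanishes on all of them. The Chebotarev density theorem thus provides a prime $\ell\notin\Sigma$, splitting completely in $L(\mu_n)$, with
\[ a(\Frob_\ell)=\lambda(a)\quad\text{for all }a\in H^1_\Sigma(\FF_2). \]
Apply Lemma~\ref{lem:PT} with $R=\{\ell\}$, with $y_v=e_v$ for $v\in\Sigma$, and with $y_\ell$ ramified. Its hypothesis holds by \eqref{eq:tame}. We obtain a character $\chi$ that equals $e_v$ at each $v\in\Sigma$ and ramifies outside $\Sigma$ exactly at $\ell$.

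The lift $\rho':=\rho_1z^{\chi}$ restricts to $\varphi_v$ at each $v\in\Sigma$, and it is unramified outside $T\cup\{\ell\}$. Also $\rho'(\cG_\ell)=\langle z\rangle$, so $\rho'$ is surjective. By Lemma~\ref{lem:char}, there is a surjection $\theta_\ell:\cG_\ell\to\ZZ/n$ with $\rho'|_{\cG_\ell}=g^{\theta_\ell}N'$. Hence $\rho'$ is an admissible lift.

\textbf{Step 2: twisting}. Now let $\rho'$ be any admissible lift, with frame $T'$, and put $\Sigma'=S\cup T'$. Let $\ell\notin\Sigma'$ be any prime that splits completely in $M(L,\Sigma')$, and define
\begin{equation}\label{eq:twist}
\rho'':=\rho'z^{\chi_\ell}.
\end{equation}
Add $\ell$ to the frame, with $g_\ell=g$ and with any surjection $\theta_\ell:\cG_\ell\to\ZZ/n$ that reduces to the ramified character $(s\circ\rho'+\chi_\ell)|_{\cG_\ell}$. By \eqref{eq:QR}, the map $\rho''$ is again an admissible lift.

Let $J\subseteq P\subseteq H^3(E)$ be as in Lemma~\ref{lem:prim}. By \eqref{eq:infl}, the form attached to any admissible lift vanishes on $J$. We will twist at most twice: first to make it vanish on $P$, and then to make it zero.

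\textbf{Step 3: vanishing on $P$}. By Lemma~\ref{lem:prim}, there is nothing to do unless the class of $c$ is nonzero and $c\cup c=d\eta$ for some $3$-cochain $\eta$ on $\Gamma$. In that case,
\[ \omega_c:=s\cup c+\eta \]
is a $3$-cocycle on $E$. Since $m^*s=s+x$, we have $m^*\omega_c=\omega_c+d(x\cup s)$, so the class of $\omega_c$ lies in $P$.

The map $\rho'$ is nontrivial on $\cG_{M(L,\Sigma')}$. Otherwise it would factor through the group $\Gamma\times B$ of \eqref{eq:product}, and its restriction to $\Gamma$ would split $E\to\Gamma$. We may therefore choose the prime in \eqref{eq:twist} so that $\rho'(\Frob_\ell)=z$.

Put $s'=s\circ\rho'$. Then
\[ (\rho'')^*\omega_c=(\rho')^*\omega_c+d(\chi_\ell\cup s'), \]
so if $b$ is used in \eqref{eq:t} for $\rho'$, then $b+\chi_\ell\cup s'$ may be used for $\rho''$. At each $v\neq\ell$ the cochain $\chi_\ell\cup s'$ is standard, and so the two sums have the same term. On $\cG_\ell$, both pullbacks of $\omega_c$ are the zero cochain, because $\rho(\cG_\ell)=1$. By Lemma~\ref{lem:inv}(1) and \eqref{eq:tame},
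\[ t_{\rho''}(\omega_c)-t_{\rho'}(\omega_c)=\inv_\ell(\chi_\ell\cup s')=1. \]
It follows that $\omega_c\notin J$, so that $P$ is spanned by $J$ and $\omega_c$. It also follows that one of $t_{\rho'}$ and $t_{\rho''}$ vanishes on $\omega_c$, and hence on $P$.

\textbf{Step 4: vanishing on $H^3(E)$}. We may now assume that $t_{\rho'}$ vanishes on $P$, which is the kernel of $\omega\mapsto(\omega_2,\omega_1,\omega_0)$. So there are linear forms $\alpha$, $\beta$ and a constant $\gamma$ with
\[ t_{\rho'}(\omega)=\alpha(\omega_2)+\beta(\omega_1)+\gamma\,\omega_0\quad\text{for all }\omega\in H^3(E). \]
Apply Lemma~\ref{lem:newprime} to $\rho'$, the set $\Sigma'=S\cup T'$, and these data. We obtain $\ell$ and $\theta_\ell$ with $\rho'(\cG_\ell)=1$, so Step~2 applies. The admissible lift \eqref{eq:twist} is $\rho''=m\circ\psi$, where $\psi=(\rho',\chi_\ell)$. By \eqref{eq:kunneth} and parts (2) and (3) of Lemma~\ref{lem:inv},
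\[ t_{\rho''}(\omega)=t_\psi(m^*\omega)=t_{\rho'}(\omega)+\alpha(\omega_2)+\beta(\omega_1)+\gamma\,\omega_0=0 \]
for every $\omega\in H^3(E)$.
\end{proof}

\section{Proof of the Lifting Statement for $p$ odd}\label{sec:odd}

For odd $p$ the linear form causes no difficulty. However, the layer need not be central, and only some of its elements are available as inertia generators. We must also keep the decomposition groups at the new primes cyclic. The next lemma does this by adding two cocycles whose Frobenius values cancel, following Neukirch \cite{Neukirch}.

\begin{lemma}\label{lem:odd}
Let $p$ be odd, and let $A$ be a finite $\FF_p[\cG]$-module, generated as a group by nonzero elements $a_1,\dots,a_r$. Let $F/\QQ$ be a finite, totally real Galois extension such that $\cG_F$ acts trivially on $A$, and let $M=F(\mu_n)$, where $p\mid n$.
\begin{enumerate}
\item An everywhere locally trivial class in $H^2(\cG,A)$ is zero.
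\item Let $\Sigma$ be a finite set containing $p$, $\infty$, and the primes ramified in $M$, and let $y_v\in H^1(\cG_v,A)$ for $v\in\Sigma$. Then there are a $1$-cocycle $\xi:\cG\to A$ and a finite set $R$ of primes outside $\Sigma$, all splitting completely in $M$, such that
\begin{itemize}
\item $\xi$ represents $y_v$ at each $v\in\Sigma$, and is unramified outside $\Sigma\cup R$;
\item for $\ell\in R$, the group $\xi(\cG_\ell)$ is generated by a $\cG$-conjugate of some $a_j$; and
\item $\xi(\cG_M)=A$.
\end{itemize}
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Step 1}. Let $\iota\in\cG$ be a complex conjugation. It acts as $1$ on $A$ and as $-1$ on $A^\vee$, and its image in $\Gal(M/\QQ)$ is central. Hence $H^1(\Gal(M/\QQ),A^\vee)=0$, and restriction gives an injection
\begin{equation}\label{eq:inject}
H^1(\cG,A^\vee)\hookrightarrow\Hom(\cG_M,A^\vee).
\end{equation}
By the Chebotarev density theorem, an everywhere locally trivial class has image zero. Statement~(1) now follows from (F3).

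\textbf{Step 2}. The conclusion of~(2) does not depend on the choice of decomposition groups outside $\Sigma$, so in this proof we may choose them freely. Fix an isomorphism $\mu_p\cong\FF_p$, giving a pairing $\langle\ ,\ \rangle:A\times A^\vee\to\FF_p$. For $\ell$ splitting completely in $M$, let $\nu_\ell:\cG_\ell\to\FF_p$ be the unramified character with $\nu_\ell(\Frob_\ell)=1$. Choose a character $\kappa_\ell$ with $\inv_\ell(\kappa_\ell\cup\nu_\ell)=1$; it is necessarily ramified. For $a\in A$ and unramified $h\in H^1(\cG_\ell,A^\vee)$, we have
\begin{equation}\label{eq:oddpair}
\inv_\ell(\kappa_\ell a\cup h)=\langle a,h(\Frob_\ell)\rangle.
\end{equation}
We omit the subscripts on $\kappa$ and $\nu$ below.

We claim that there are distinct primes $\ell_{ij}\notin\Sigma$ splitting completely in $M$, elements $b_{ij}\in A$, and cocycles $\xi_i:\cG\to A$, for $i\geq1$ and $1\leq j\leq r$, such that
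\begin{itemize}
\item[(a)] $\xi_i$ represents $\frac12y_v$ at each $v\in\Sigma$, and is unramified outside $\Sigma\cup\{\ell_{i1},\dots,\ell_{ir}\}$;
\item[(b)] $\xi_i=\kappa a_j+\nu b_{ij}$ at $\ell_{ij}$; and
\item[(c)] for $k<i$, we have $\xi_i=-\nu b_{kj}$ at $\ell_{kj}$, and $\xi_k=-\nu b_{kj}$ at $\ell_{ij}$.
\end{itemize}

Suppose these have been chosen for all indices less than $i$. Let $\Sigma_i$ consist of $\Sigma$ and the primes chosen so far, and put $H=H^1_{\Sigma_i}(A^\vee)$. For $v\in\Sigma_i$, let $y'_v$ be the local class that (a) and (c) prescribe for $\xi_i$. The homomorphism
\[ \cG_M^{\,r}\to\Hom(H,\FF_p),\qquad (\sigma_j)\mapsto\Big(h\mapsto\sum_j\langle a_j,h(\sigma_j)\rangle\Big) \]
is surjective. Indeed, a class $h$ killed by its image vanishes on $\cG_M$, and so is zero by \eqref{eq:inject}. We may therefore choose $\sigma_1,\dots,\sigma_r\in\cG_M$ with
\begin{equation}\label{eq:balance}
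\sum_{v\in\Sigma_i}\inv_v(y'_v\cup h)+\sum_j\langle a_j,h(\sigma_j)\rangle=0\quad\text{for all }h\in H.
\end{equation}

Consider the homomorphism $X=(\xi_1,\dots,\xi_{i-1}):\cG_M\to A^{i-1}$ and the evaluation map $Y:\cG_M\to\Hom(H,A^\vee)$. By (a) and (b), the inertia group at $\ell_{kj}$ maps under $X$ onto the line $\FF_pa_j$ in the $k$-th factor. So $X$ is surjective. Conjugation by $\iota$ fixes $X$ and negates $Y$. As $p$ is odd, the image of $(X,Y)$ is thus the product of the images of $X$ and $Y$. We may therefore arrange, without disturbing \eqref{eq:balance}, that $\xi_k(\sigma_j)=-b_{kj}$ for all $k<i$ and all $j$.

By the Chebotarev density theorem, there are distinct primes $\ell_{ij}\notin\Sigma_i$, splitting completely in $M$, with decomposition groups for which $(X,Y)(\Frob_{\ell_{ij}})=(X,Y)(\sigma_j)$. By \eqref{eq:oddpair} and \eqref{eq:balance}, Lemma~\ref{lem:PT} applies to the classes $y'_v$ at $\Sigma_i$ and $\kappa a_j$ at $\ell_{ij}$. It yields $\xi_i$, and (b) then defines the $b_{ij}$. This proves the claim.

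\textbf{Step 3}. Since $A$ is finite, there are indices $k<i$ with $b_{kj}=b_{ij}$ for all $j$. Put $\xi=\xi_k+\xi_i$, and let $R$ consist of the primes $\ell_{kj}$ and $\ell_{ij}$. By (a), the cocycle $\xi$ represents $y_v$ at each $v\in\Sigma$ and is unramified outside $\Sigma\cup R$. By (b) and (c), it equals $\kappa a_j$ at both $\ell_{kj}$ and $\ell_{ij}$. In particular, $\xi(\cG_M)$ contains every $a_j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lift} for $p$ odd]
Put $E=G/N'$ and $A=N/N'$, with $\cG$ acting on $A$ through $\rho$ by conjugation. Choose torsion elements $g_1,\dots,g_r\in N$ whose images $a_1,\dots,a_r$ are nonzero and generate $A$. Let $n$ be a multiple of $4p$ such that $g_j^{n/4}=1$ for all $j$. Fix a system of local lifts $\varphi_v$.

\textbf{Step 1}. The obstruction to lifting $\rho$ to $E$ is the pullback to $H^2(\cG,A)$ of the class of the extension. It is everywhere locally trivial because the $\varphi_v$ exist. By Lemma~\ref{lem:odd}(1), applied to the field cut out by $\rho$, there is a lift $\rho_1:\cG\to E$. The field $F$ cut out by $\rho_1$ is totally real, since $\rho_1(\cG_\infty)$ lies in the group $A$ of odd order.

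\textbf{Step 2}. Let $M=F(\mu_n)$, and let $\Sigma$ consist of $S$, $T$, $p$, and the primes ramified in $M$. For $v\in\Sigma$, let $y_v$ be the class of the cocycle $\sigma\mapsto\varphi_v(\sigma)\rho_1(\sigma)^{-1}$. Take $\xi$ and $R$ as in Lemma~\ref{lem:odd}(2), and define
\[ \rho'(\sigma):=\xi(\sigma)\rho_1(\sigma). \]
This is a lift of $\rho$, and it is surjective because $\rho'(\cG_M)=A$.

At each $v\in\Sigma$, the restriction of $\rho'$ is conjugate to $\varphi_v$ by an element of $A$. Thus $\rho'$ is unramified outside $T\cup R$, and it satisfies \eqref{eq:mark} at each $q\in T$ once $g_q$ is replaced by a conjugate. At $\ell\in R$ we have $\rho_1(\cG_\ell)=1$. So $\rho'(\cG_\ell)$ has order $p$ and is generated by the image of a conjugate $g_\ell$ of one of $g_1,\dots,g_r$. Since $\ell\equiv1\pmod n$, Lemma~\ref{lem:char} gives a surjection $\theta_\ell:\cG_\ell\to\ZZ/n$ with $\rho'|_{\cG_\ell}=g_\ell^{\theta_\ell}N'$. Hence $\rho'$ is an admissible lift.

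\textbf{Step 3}. Because $A$ has odd order, inflation from $H^3(G/N)$ to $H^3(E)$ is an isomorphism. Equation~\eqref{eq:infl} therefore gives $t_{\rho'}=0$.
\end{proof}

\end{document}
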